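\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ver}{V}
\DeclareMathOperator{\Edg}{E}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\park}{park}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{recallmain}{Theorem~\ref{thm:main}}
\newtheorem*{recallbound}{Theorem~\ref{thm:bound}}
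\newtheorem*{recallminors}{Theorem~\ref{thm:minors}}

\title{On the interior polynomials of oriented bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The interior polynomial of a digraph is the $h^*$-polynomial of its extended root polytope. K\'alm\'an and T\'othm\'er\'esz conjectured that, among all orientations of a connected bipartite graph, the one directing every edge from one color class to the other has the coefficientwise smallest interior polynomial. Liu and Xu (2026) proved the resulting inequality of volumes for semi-balanced orientations of planar graphs. We prove the conjecture for all bipartite graphs, all orientations and all coefficients. The proof has two parts. First, we bound the interior polynomial of every oriented regular matroid from below by the Hilbert series of a space of polynomials that does not depend on the orientation. Second, we show that for a bipartite graph this space is spanned by the minors of a matrix of flows, and that the bound is attained. As consequences, we identify a facet of least volume in the symmetric edge polytope of any connected bipartite graph, and we compare the parking function enumerators and Alexander polynomials of the Eulerian orientations of a plane graph.
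\end{abstract}

\maketitle

\section{Introduction}

Root polytopes turn questions about spanning trees into questions about volumes and lattice points. Postnikov \cite{P09} showed that the normalized volume of the root polytope of a bipartite graph counts the degree vectors that its spanning trees induce on one color class. K\'alm\'an \cite{Kal13} refined this count to the interior polynomial. By work of K\'alm\'an and Murakami \cite{KM17} and K\'alm\'an and Postnikov \cite{KP17}, this polynomial is the $h^*$-polynomial of the root polytope, and for a plane graph it gives the top of the HOMFLY polynomial of a special alternating link.

\medskip

All of these results concern the \textbf{standard orientation} $G^{\std}$ of a bipartite graph $G$, in which every edge points from the color class $U$ to the color class $W$. K\'alm\'an and T\'othm\'er\'esz \cite{KT} studied the interior polynomial $I_D(t)$ of an arbitrary digraph $D$ (see Section \ref{sub:notation}). They showed that the standard orientation minimizes its degree and proposed the following. We write $p\preceq q$ if the polynomial $q-p$ has nonnegative coefficients.

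\begin{conjecture}[\cite{KT}]\label{conj}
Let $G$ be a connected bipartite graph. Then $I_{G^{\std}}(t)\preceq I_D(t)$ for every orientation $D$ of $G$.
\end{conjecture}

Already the value at $t=1$ is of interest. For the orientations called semi-balanced, it compares the volumes of the facets of the symmetric edge polytope of $G$. When $G$ is planar, these volumes count arborescences in the Eulerian orientations of the dual graph. This led Bandekar, Csikv\'ari, Mascuch, T\'ark\'anyi, Telekes and T\'othm\'er\'esz \cite{BCM} to ask which Eulerian orientation of a graph has the fewest arborescences; see also Gilman \cite{Gil}. Liu and Xu \cite{LX} recently proved their conjecture that for a plane graph an alternating orientation does. This is the case of Conjecture \ref{conj} in which $G$ is planar, $D$ is semi-balanced and $t=1$. The proof in \cite{LX} uses a lemma of Murasugi and Stoimenow \cite{MS03} on alternating orientations of plane graphs.

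\medskip

The present paper settles Conjecture \ref{conj}.

\begin{theorem}\label{thm:main}
Let $G$ be a connected bipartite graph, and let $D$ be any orientation of $G$. Then $I_{G^{\std}}(t)\preceq I_D(t)$. If equality holds, then $D$ is semi-balanced.
\end{theorem}

Hafner, M\'esz\'aros and Vidinas \cite{HMV} count the spanning trees of an Eulerian digraph by the number of edges pointing away from a root. By contracting edges, they express these numbers through volumes of root polytopes, which do not see the root. Our proof bears a loose resemblance to this, with the orientation in place of the root: we find an object that does not see the orientation, and we compare it with the root polytope by contracting edges. We first fix notation and then describe this object.

\subsection{Notation and graph theory definitions}\label{sub:notation}
Graphs are finite, have at least one edge, and may have parallel edges. We write $\Ver(G)$ and $\Edg(G)$ for the vertex set and the edge set of $G$. A digraph is \textbf{semi-balanced} if each cycle of its underlying graph has equally many edges in its two directions.

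Let $A$ be a totally unimodular matrix of rank $r$ with columns $a_e\in\ZZ^d$, $e\in E$. Its \textbf{root polytope} is $Q_A=\conv\{a_e \mid e\in E\}$, and its \textbf{extended root polytope} is $\Qt_A=\conv(\{0\}\cup Q_A)$. The \textbf{interior polynomial} $I_A(t)$ is defined by
\[
\sum_{k\geq 0}|k\Qt_A\cap\ZZ^d|\,t^k=\frac{I_A(t)}{(1-t)^{r+1}}.
\]
A \textbf{reorientation} of $A$ is obtained by negating some of its columns. For a digraph $D$, we take $A$ to be its incidence matrix, whose column at an edge from $u$ to $w$ is $\one_w-\one_u$, and we write $Q_D$, $\Qt_D$ and $I_D$. If $D$ is connected and semi-balanced, then $\Qt_D$ is a lattice pyramid of height one over $Q_D$. In that case $I_D$ is also the $h^*$-polynomial of $Q_D$, and $I_D(1)$ is the normalized volume $\Vol(Q_D)$.

For $z\in\RR^E$, put $z^+=\{e \mid z_e>0\}$, $z^-=\{e \mid z_e<0\}$ and $\supp z=z^+\cup z^-$. A \textbf{circuit} of a subspace $Z\subset\RR^E$ is a nonzero vector of $Z$ with inclusion-minimal support. The kernel of the incidence matrix of $D$ is the space of \textbf{flows} on $D$, and its circuits are the nonzero multiples of the signed indicator vectors of cycles. We write $\RR[Z]$ for the graded ring of polynomial functions on $Z$, and $\Hilb$ for the Hilbert series of a graded vector space.

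\subsection{A lower bound that does not see the orientation}\label{sub:bound}
For $f\in\RR[Z]$ and a nonzero $c\in Z$, let $\deg_c f$ be the degree in $s$ of $f(z+sc)$, viewed as a polynomial in $s$ with coefficients in $\RR[Z]$. We put $\deg_c0=-\infty$.

\begin{definition}\label{def:P}
For a totally unimodular matrix $A$ with kernel $Z$, let
\[
\cP_A=\left\{f\in\RR[Z] \ \middle|\ \deg_c f<\tfrac12|\supp c| \text{ for every circuit } c \text{ of } Z\right\}.
\]
\end{definition}

This is a graded subspace of $\RR[Z]$. Negating coordinates preserves supports, so its Hilbert series is the same for all reorientations of $A$.

\begin{theorem}\label{thm:bound}
Let $A$ be a totally unimodular matrix. Then $\Hilb(\cP_A)\preceq I_{A'}(t)$ for every reorientation $A'$ of $A$.
\end{theorem}

The space $\cP_A$ is the inverse system of a power ideal. With $|\supp c|$ in place of $\frac12|\supp c|$, it would be the central space of zonotopal algebra, studied among others by Postnikov and Shapiro \cite{PS04}, Ardila and Postnikov \cite{AP10}, and Holtz and Ron \cite{HR11}. When $A'$ represents the dual matroid of an Eulerian digraph, Theorem \ref{thm:bound} can be extracted from the results of \cite{PS04} on deformations of monotone monomial ideals. That case does not include nonplanar bipartite graphs or orientations that are not semi-balanced.

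Our proof moves between triangulations by varying one cost at a time, as in the parametric simplex method \cite{GS55}. The step across a single wall is an elementary version of an argument familiar from equivariant cohomology \cite{AB83} and from ``windows'' in geometric invariant theory \cite{BFK19,HL15}.

\subsection{The interior polynomial in terms of minors}\label{sub:minors}
Let $G$ be a connected bipartite graph with color classes $U$ and $W$. Write $Z_G$ for the space of flows on $G^{\std}$ and $\cP_G\subset\RR[Z_G]$ for the space of Definition \ref{def:P}. For $z\in Z_G$, let $B(z)$ be the $U\times W$ matrix whose $(u,w)$ entry is the sum of $z_e$ over the edges $e$ joining $u$ to $w$. All row sums and column sums of $B(z)$ vanish. Let $\cM_G\subset\RR[Z_G]$ be the linear span of all minors of $B(z)$, including the empty minor $1$.

\begin{theorem}\label{thm:minors}
For every connected bipartite graph $G$, we have $\cM_G=\cP_G$ and $\Hilb(\cM_G)=I_{G^{\std}}(t)$. In particular, the coefficient of $t^k$ in $I_{G^{\std}}(t)$ is the dimension of the span of the $k\times k$ minors of $B(z)$.
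\end{theorem}

Two special cases connect this with earlier work. If $G$ is obtained from a graph by subdividing each edge once, then $\Hilb(\cP_G)=I_{G^{\std}}(t)$ is the usual formula for the Hilbert series of the central zonotopal space. If each color class has a vertex adjacent to all of the other class, then Theorem \ref{thm:minors} gives the formula of Ohsugi and Tsuchiya \cite{OT20} in terms of perfectly matchable sets.

\subsection{Symmetric edge polytopes and Eulerian digraphs}\label{sub:cor}
The \textbf{symmetric edge polytope} of $G$ is the convex hull of the vectors $\pm(\one_w-\one_u)$ for the edges $uw$ of $G$.

\begin{corollary}\label{cor:facets}
Let $G$ be a connected bipartite graph. Among the facets of its symmetric edge polytope, $Q_{G^{\std}}$ has the coefficientwise smallest $h^*$-polynomial, and hence the least normalized volume.
\end{corollary}

Now let $D$ be a connected Eulerian digraph with a root $v_0$. A \textbf{parking function} is a map $p:\Ver(D)\setminus\{v_0\}\to\ZZ_{\geq0}$ such that each nonempty $Y\subset\Ver(D)\setminus\{v_0\}$ contains a vertex $v$ that receives more than $p(v)$ edges from outside $Y$. Put $\park_D(t)=\sum_p t^{\sum_v p(v)}$. Murasugi and Stoimenow \cite{MS03} define the \textbf{Alexander polynomial} $P_D(t)=\sum_T t^{k(T)}$, where $T$ runs over the spanning trees of $D$ and $k(T)$ is the number of edges of $T$ pointing away from $v_0$. Neither polynomial depends on $v_0$. An orientation of a plane graph is \textbf{alternating} if incoming and outgoing edges alternate around each vertex. For such an orientation, $P_D(-t)$ is the Alexander polynomial of the associated special alternating link, up to a unit \cite{MS03}.

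\begin{corollary}\label{cor:euler}
Let $D_0$ be an alternating orientation of a connected plane graph, and let $D$ be any Eulerian orientation of the same graph. Then
\[
\park_{D_0}(t)\preceq\park_D(t)\qquad\text{and}\qquad P_{D_0}(1+t)\preceq P_D(1+t).
\]
\end{corollary}

Setting $t=1$ in the first inequality, or taking leading coefficients in the second, gives the theorem of Liu and Xu \cite{LX} mentioned above.

\medskip

\noindent\textbf{Roadmap of the paper.}
In Section \ref{sec:tri}, we write the interior polynomial as the Hilbert series of a quotient of $\RR[Z]$. In Section \ref{sec:bound}, we show that $\cP_A$ injects into this quotient, which proves Theorem \ref{thm:bound}. In Section \ref{sec:minors}, we prove Theorems \ref{thm:minors} and \ref{thm:main}. We deduce the two corollaries in Section \ref{sec:cor}. Background is recalled where it is first used.

\section{On regular triangulations of root polytopes}\label{sec:tri}

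The results of this section are standard, and we record them in the form that we need. Let $Z\subset\RR^E$ be the kernel of a rational matrix $A$ of rank $r$, with columns $a_e$. Every circuit of $Z$ is a multiple of a rational vector. Every $z\in Z$ has a \textbf{conformal decomposition}: it is a sum of circuits $c$ with $c^+\subset z^+$ and $c^-\subset z^-$ \cite{Roc69}.

Let $S=\RR[x_e \mid e\in E]$, let $\rho:S\to\RR[Z]$ be the restriction map, and let $\Theta=\ker\rho$. The ideal $\Theta$ is generated by $r$ independent linear forms. For $Y\subset E$, put $x^Y=\prod_{e\in Y}x_e$. To a linear functional $\eta$ on $Z$ we associate the monomial ideal
\[
J_\eta=\left(x^{c^+} \ \middle|\ c \text{ is a circuit of } Z \text{ with } \eta(c)>0\right)\subset S.
\]
We call $\eta$ \textbf{generic} if it is nonzero on every nonzero rational vector of $Z$. Fix $\xi\in\RR^E$ whose coordinates, together with $1$, are linearly independent over $\mathbb{Q}$, and regard it as a functional. Then $\xi+q$ is generic for every rational functional $q$.

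\begin{lemma}\label{lem:conformal}
If $z\in Z$ and $\eta(z)>0$, then $x^{z^+}\in J_\eta$.
\end{lemma}

\begin{proof}
Some circuit $c$ in a conformal decomposition of $z$ has $\eta(c)>0$, and $c^+\subset z^+$.
\end{proof}

\begin{lemma}\label{lem:CM}
If $\omega$ is generic, then $J_\omega\cap\Theta=J_\omega\Theta$ and
\[
\Hilb\bigl(\RR[Z]/\rho(J_\omega)\bigr)=(1-t)^r\,\Hilb(S/J_\omega).
\]
\end{lemma}

\begin{proof}
Both claims are clear if $J_\omega=S$. Otherwise, $J_\omega$ is the Stanley--Reisner ideal of the complex $\Delta=\{Y\subset E \mid x^Y\notin J_\omega\}$. Extend $\omega$ to $\RR^E$. By Lemma \ref{lem:conformal}, $Y\in\Delta$ if and only if no $z\in Z$ has $z^+\subset Y$ and $\omega(z)>0$. By Farkas' lemma, this holds if and only if some functional $\pi$ on the column space of $A$ satisfies $\pi(a_e)\leq\omega_e$ for all $e$, with equality for $e\in Y$. Equality cannot hold on the whole support of a circuit $c$, since that would give $\omega(c)=0$. Thus the faces of $\Delta$ index independent sets of columns, and $\Delta$ is the regular triangulation of the vector configuration $(a_e)$ with heights $\omega$ \cite{DRS10}.

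It follows that $\Delta$ is a ball or a sphere of dimension $r-1$, so $S/J_\omega$ is Cohen--Macaulay. Since faces are independent, the $r$ linear generators of $\Theta$ form a system of parameters for $S/J_\omega$, and hence a regular sequence \cite[Chapters I--III]{Sta96}. This gives the formula for the Hilbert series. It also gives $(J_\omega\cap\Theta)/J_\omega\Theta=\mathrm{Tor}_1^S(S/J_\omega,S/\Theta)=0$.
\end{proof}

Put $\sigma(z)=\sum_{e\in E}z_e$. A generic functional $\omega$ is \textbf{admissible} if $\omega(c)>0$ for every circuit $c$ with $\sigma(c)>0$. For example, $\xi+\lambda\sigma$ is admissible for all large rational $\lambda$.

\begin{lemma}\label{lem:ehrhart}
Suppose that $A$ is totally unimodular and $\omega$ is admissible. Then $w\mapsto Aw$ is a bijection from the exponent vectors of the monomials outside $J_\omega$ to the lattice points of the cone spanned by the columns of $A$. Moreover,
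\[
\Hilb\bigl(\RR[Z]/\rho(J_\omega)\bigr)=I_A(t).
\]
\end{lemma}

\begin{proof}
Extend $\omega$ to $\RR^E$. For a lattice point $y$ of the cone, consider the polyhedron $\Pi_y=\{w\geq0 \mid Aw=y\}$. Its vertices are integral because $A$ is totally unimodular \cite[Chapter 19]{Sch86}. By admissibility and conformal decomposition, $\omega$ is positive on the nonzero vectors of its recession cone $\{z\in Z \mid z\geq0\}$. By genericity, $\omega$ takes distinct values at distinct vertices. Hence $\omega$ has a unique minimizer on $\Pi_y$, and this minimizer is integral.

For $w\in\Pi_y$ and $z\in Z$, we have $w-\varepsilon z\in\Pi_y$ for small $\varepsilon>0$ exactly when $z^+\subset\supp w$. By Lemma \ref{lem:conformal}, $w$ is therefore the minimizer if and only if $x^{\supp w}\notin J_\omega$. This proves the first claim.

The minimizer $w$ also minimizes $\sigma$ on $\Pi_y$. Otherwise, some circuit $c$ would have $\sigma(c)>0$ and $c^+\subset\supp w$, and admissibility would give $x^{\supp w}\in J_\omega$. Hence $y\in k\Qt_A$ if and only if $\sigma(w)\leq k$. The Ehrhart series of $\Qt_A$ thus equals $\Hilb(S/J_\omega)/(1-t)$, and Lemma \ref{lem:CM} finishes the proof.
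\end{proof}

\section{Polynomials of small degree along circuits}\label{sec:bound}

We keep the notation of Section \ref{sec:tri}. Theorem \ref{thm:bound} will follow from the next result, which does not require unimodularity.

\begin{theorem}\label{thm:inject}
Let $Z\subset\RR^E$ be a rational subspace, and let $\omega$ be a generic functional on $Z$. Suppose that $f\in\rho(J_\omega)$ satisfies
\begin{equation}\label{eq:small}
\deg_c f<|c^+|\quad\text{for every circuit $c$ with $\omega(c)>0$.}
\end{equation}
Then $f=0$.
\end{theorem}

The proof is by deletion and contraction of an element $e$. The difficulty is that the restriction of $\rho(J_\omega)$ to the hyperplane $z_e=0$ need not lie in the corresponding ideal of the deletion. It does lie there when $e$ has a very large cost. We will therefore raise the cost of $e$ and use \eqref{eq:small} to carry $f$ along.

\subsection{Raising the cost of one element}
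The first lemma treats a single wall.

\begin{lemma}\label{lem:wall}
Let $c$ be a circuit, and let $\eta$ be a functional on $Z$ with $\eta(c)=0$. Let $K\subset S$ be the ideal generated by the monomials $x^{d^+\setminus\supp c}$, where $d$ runs over the circuits with $\eta(d)>0$.
\begin{enumerate}
\item We have $J_\eta\subset K$, $x^{c^+}K\subset J_\eta$ and $x^{c^-}K\subset J_\eta$.
\item Suppose that $f\in\RR[Z]$ and $H\in S$ satisfy $\deg_c f<|c^+|$ and $f-\rho(x^{c^+}H)\in\rho(K)$. Then $\rho(H)\in\rho(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion $J_\eta\subset K$ is clear. Let $\eta(d)>0$. For large $N$, the vector $z=d+Nc$ has $\eta(z)>0$ and $z^+=(d^+\setminus\supp c)\cup c^+$. Lemma \ref{lem:conformal} gives $x^{c^+}K\subset J_\eta$. Replacing $c$ by $-c$ gives the remaining inclusion in (1).

For (2), let $R\subset\RR[Z]$ be the subring of polynomials invariant under translation by $c$, and choose a linear form $\tau$ on $Z$ with $\tau(c)=1$. Then $\RR[Z]=R[\tau]$, and $\deg_c$ is the degree in $\tau$. For each $i\in E$, we have $\rho(x_i)-c_i\tau\in R$. The generators of $K$ involve only variables $x_i$ with $c_i=0$, so their images lie in $R$ and generate an ideal $\mathfrak{k}$ of $R$. Hence
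\[
\RR[Z]/\rho(K)=(R/\mathfrak{k})[\tau].
\]
In this ring, $f=\rho(x^{c^+})\rho(H)$. The factor $\rho(x^{c^+})$ is a nonzero real multiple of a monic polynomial of degree $|c^+|$ in $\tau$, while $f$ has smaller degree. Therefore $\rho(H)$ vanishes in this ring.
\end{proof}

Fix $e\in E$, and let $Z'=\{z\in Z \mid z_e=0\}$, viewed as a subspace of $\RR^{E\setminus\{e\}}$. Its circuits are the circuits $c$ of $Z$ with $c_e=0$, and $\omega$ restricts to a generic functional on it. Let $S'$, $\rho'$, $\Theta'$ and $J'$ be the analogues of $S$, $\rho$, $\Theta$ and $J_\omega$ for $Z'$. We regard $S'$ as a subring of $S$, so that $J'\subset J_\omega$.

\begin{lemma}\label{lem:sweep}
If $f\in\rho(J_\omega)$ satisfies \eqref{eq:small}, then $f=\rho(F_0+x_eF_1)$ for some $F_0\in J'$ and some $F_1\in S$ with $x_eF_1\in J_\omega$.
\end{lemma}

\begin{proof}
Consider the functionals $\omega_s(z)=\omega(z)+sz_e$ for $s\geq0$. Up to nonzero multiples, the circuits on which $\omega_s$ changes sign are those with $c_e=-1$ and $\omega(c)>0$, and the change occurs at $s=\omega(c)$. These circuits are rational, so by genericity the values $\omega(c)$ are distinct. List the circuits as $c_1,\dots,c_m$ so that the numbers $s_j=\omega(c_j)$ increase, and put $s_0=0$ and $s_{m+1}=\infty$. Let $J^{(j)}=J_{\omega_s}$ for $s_j<s<s_{j+1}$, so that $J^{(0)}=J_\omega$. Put
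\[
N_j=J^{(0)}\cap J^{(1)}\cap\dots\cap J^{(j)}.
\]

We claim that $f\in\rho(N_j)$ for all $j$. This holds for $j=0$. Suppose that $j\geq1$ and $f=\rho(F)$ with $F\in N_{j-1}$. Put $c=c_j$ and $\eta=\omega_{s_j}$, and let $K$ be as in Lemma \ref{lem:wall}. The only circuits on which $\eta$ vanishes are the multiples of $c$, so
\[
J^{(j-1)}=J_\eta+(x^{c^+})\qquad\text{and}\qquad J^{(j)}=J_\eta+(x^{c^-}).
\]
In particular, $J_\eta\cap N_{j-1}\subset N_j$. Also, $x^{c^+}\in N_{j-1}$, because $\omega_s(c)>0$ for all $s<s_j$.

Since $N_{j-1}$ is a monomial ideal, it contains every monomial of $F$. The monomials of $F$ that are not divisible by $x^{c^+}$ also lie in $J_\eta$. We may thus write
\[
F=L+x^{c^+}H\qquad\text{with } L\in J_\eta\cap N_{j-1}.
\]
Now $L\in K$ by Lemma \ref{lem:wall}(1), and $\deg_c f<|c^+|$ by \eqref{eq:small}. By Lemma \ref{lem:wall}(2), $\rho(H)=\rho(H_1)$ for some $H_1\in K$. Then $x^{c^+}H_1\in J_\eta\cap N_{j-1}$, again by Lemma \ref{lem:wall}(1). Hence $f=\rho(L+x^{c^+}H_1)\in\rho(N_j)$, which proves the claim.

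Choose $F\in N_m$ with $\rho(F)=f$, and write $F=F_0+x_eF_1$ with $F_0\in S'$. A circuit $c$ on which $\omega_s$ is positive for large $s$ has either $c_e>0$, or $c_e=0$ and $\omega(c)>0$. So each generator of $J^{(m)}$ is divisible by $x_e$ or lies in $J'$. As $F\in J^{(m)}$, we obtain $F_0\in J'$. Finally, $x_eF_1=F-F_0\in J_\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inject}}
We use induction on $|E|$. If $E$ is empty, then $J_\omega=0$ and there is nothing to prove. Otherwise, fix $e\in E$ and write $f=\rho(F_0+x_eF_1)$ as in Lemma \ref{lem:sweep}.

\medskip

\noindent\textit{Step 1: deletion.} The restriction of $f$ to $Z'$ is $\rho'(F_0)\in\rho'(J')$, and it satisfies \eqref{eq:small} for the circuits of $Z'$. By induction, it is zero. Lemma \ref{lem:CM} then gives $F_0\in J'\cap\Theta'=J'\Theta'$. A linear form that vanishes on $Z'$ restricts on $Z$ to a scalar multiple of $\rho(x_e)$. Hence $\rho(F_0)=\rho(x_eF_2)$ for some $F_2\in J'\subset J_\omega$. We conclude that
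\begin{equation}\label{eq:factor}
f=\rho(x_e)\,g\qquad\text{with } g=\rho(F_1+F_2)\in\rho(J_\omega:x_e).
\end{equation}

If $\rho(x_e)=0$, we are done. If $\one_e\in Z$, then $\pm\one_e$ are circuits, and \eqref{eq:small} gives $\deg_{\one_e}f\leq0$. Since $\deg_{\one_e}\rho(x_e)=1$, this forces $g=0$. We may therefore assume that $\rho(x_e)\neq0$ and $\one_e\notin Z$.

\medskip

\noindent\textit{Step 2: contraction.} Forgetting the coordinate $e$ is now an isomorphism $z\mapsto\bar z$ from $Z$ onto a rational subspace $Z''\subset\RR^{E\setminus\{e\}}$. We use it to regard $g$ as a polynomial on $Z''$ and $\omega$ as a generic functional on $Z''$. Let $\rho''$ and $J''$ be the corresponding restriction map and ideal.

The ideal $(J_\omega:x_e)$ is generated by the monomials $x^{c^+\setminus\{e\}}=x^{\bar c^{\,+}}$ for the circuits $c$ of $Z$ with $\omega(c)>0$. These monomials lie in $J''$ by Lemma \ref{lem:conformal}. Thus $g\in\rho''(J'')$.

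It remains to check \eqref{eq:small} for $g$. Let $\bar c$ be a circuit of $Z''$ with $\omega(\bar c)>0$. Its preimage $c$ is a circuit of $Z$. Indeed, if $0\neq z\in Z$ has $\supp z\subset\supp c$, then $\bar z$ is nonzero and $\supp\bar z\subset\supp\bar c$. So $\bar z$ is a multiple of $\bar c$, and $z$ is a multiple of $c$. Let $\epsilon=\deg_c\rho(x_e)$, which is $1$ if $c_e\neq0$ and $0$ otherwise. By \eqref{eq:factor} and \eqref{eq:small},
\[
\deg_{\bar c}g=\deg_c f-\epsilon<|c^+|-\epsilon\leq|c^+\setminus\{e\}|=|\bar c^{\,+}|.
\]
By induction, $g=0$, and hence $f=0$. \qed

\subsection{Proof of Theorem \ref{thm:bound}}

\begin{lemma}\label{lem:direct}
If $A$ is totally unimodular and $\omega$ is admissible, then $\cP_A\cap\rho(J_\omega)=0$.
\end{lemma}

\begin{proof}
Let $c$ be a circuit with $\omega(c)>0$. Admissibility, applied to $-c$, shows that $\sigma(c)\geq0$. Since $A$ is totally unimodular, the nonzero entries of $c$ have equal absolute values. So $|c^+|\geq|c^-|$, that is, $|c^+|\geq\frac12|\supp c|$. Every $f\in\cP_A$ therefore satisfies \eqref{eq:small}, and Theorem \ref{thm:inject} applies.
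\end{proof}

\begin{recallbound}
Let $A$ be a totally unimodular matrix. Then $\Hilb(\cP_A)\preceq I_{A'}(t)$ for every reorientation $A'$ of $A$.
\end{recallbound}

\begin{proof}
The matrix $A'$ is totally unimodular, and $\Hilb(\cP_{A'})=\Hilb(\cP_A)$. So we may take $A'=A$. Let $\omega$ be admissible. By Lemma \ref{lem:direct}, the degree-preserving map $\cP_A\to\RR[Z]/\rho(J_\omega)$ is injective. By Lemma \ref{lem:ehrhart}, its target has Hilbert series $I_A(t)$.
\end{proof}

\section{$I_{G^{\std}}(t)$ in terms of minors}\label{sec:minors}

In this section, $G$ is a connected bipartite graph with color classes $U$ and $W$ of sizes $m$ and $n$. The functional $\sigma$ vanishes on $Z_G$, so every generic functional on $Z_G$ is admissible.

\subsection{Proof of Theorem \ref{thm:minors}}

\begin{lemma}\label{lem:rank}
We have $\cM_G\subset\cP_G$.
\end{lemma}

\begin{proof}
Let $c$ be a circuit supported on a cycle of length $2p$. The matrix $B(c)$ has at most $p$ nonzero columns, and they sum to zero. So its rank is at most $p-1$. In any minor of $B(z+sc)=B(z)+sB(c)$, the coefficient of $s^j$ is a combination of $j\times j$ minors of $B(c)$. It therefore vanishes for $j\geq p$.
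\end{proof}

\begin{lemma}\label{lem:complete}
Suppose that every vertex of $U$ is adjacent to every vertex of $W$. Then $\RR[Z_G]=\cM_G\oplus\rho(J_\omega)$ for every generic $\omega$.
\end{lemma}

\begin{proof}
The sum is direct by Lemmas \ref{lem:rank} and \ref{lem:direct}, so it suffices to compare dimensions in each degree. Every $U\times W$ matrix with vanishing row and column sums has the form $B(z)$. The submatrix of $B(z)$ obtained by removing one row and one column is thus an arbitrary $(m-1)\times(n-1)$ matrix. Its minors are linearly independent, since no two of them share a monomial. Hence the degree $k$ part of $\cM_G$ has dimension at least $\binom{m-1}{k}\binom{n-1}{k}$.

On the other hand, $Q_{G^{\std}}$ is a product of two unimodular simplices, with $m$ and $n$ vertices. By Euler's hypergeometric transformation,
\[
I_{G^{\std}}(t)=(1-t)^{m+n-1}\sum_{j\geq0}\binom{j+m-1}{j}\binom{j+n-1}{j}t^j=\sum_{k\geq0}\binom{m-1}{k}\binom{n-1}{k}t^k.
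\]
By Lemma \ref{lem:ehrhart}, this is the Hilbert series of $\RR[Z_G]/\rho(J_\omega)$.
\end{proof}

\begin{recallminors}
For every connected bipartite graph $G$, we have $\cM_G=\cP_G$ and $\Hilb(\cM_G)=I_{G^{\std}}(t)$.
\end{recallminors}

\begin{proof}
Form $\widehat G$ from $G$ by adding a new edge between each nonadjacent pair $u\in U$, $w\in W$. Then $Z_G$ is the subspace of $Z_{\widehat G}$ on which the coordinates of the new edges vanish. On $Z_{\widehat G}$, consider the generic functional
\[
\omega(z)=\xi(z)+N\sum_{e\text{ new}}z_e,
\]
where $N$ is an integer. Take $N$ so large that $\omega(c)<0$ for every circuit $c$ that has a new edge in $c^-$ and none in $c^+$. Let $\widehat{\mathfrak{j}}\subset\RR[Z_{\widehat G}]$ and $\mathfrak{j}\subset\RR[Z_G]$ be the ideals $\rho(J_\omega)$ given by $\omega$ and by its restriction to $Z_G$.

The restriction map $\RR[Z_{\widehat G}]\to\RR[Z_G]$ is surjective and sends $\cM_{\widehat G}$ onto $\cM_G$. It also sends $\widehat{\mathfrak{j}}$ into $\mathfrak{j}$. Indeed, let $c$ be a circuit of $Z_{\widehat G}$ with $\omega(c)>0$. If $c^+$ contains a new edge, then $x^{c^+}$ restricts to zero. Otherwise, by the choice of $N$, the support of $c$ contains no new edge, so $c$ is a circuit of $Z_G$.

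Lemma \ref{lem:complete}, applied to $\widehat G$, now gives $\RR[Z_G]=\cM_G+\mathfrak{j}$. Together with Lemma \ref{lem:ehrhart}, Lemma \ref{lem:rank} and Theorem \ref{thm:bound}, this yields
\[
I_{G^{\std}}(t)=\Hilb\bigl(\RR[Z_G]/\mathfrak{j}\bigr)\preceq\Hilb(\cM_G)\preceq\Hilb(\cP_G)\preceq I_{G^{\std}}(t).
\]
Equality holds throughout.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For the statement about equality, we need one more lemma.

\begin{lemma}\label{lem:strict}
If the orientation $D$ of $G$ is not semi-balanced, then $\dim\cP_G<I_D(1)$.
\end{lemma}

\begin{proof}
Let $A$ be the incidence matrix of $D$, let $Z=\ker A$, and consider the functionals $\eta_\lambda=\xi+\lambda\sigma$ for $\lambda\in\RR$. Up to nonzero multiples, the circuits on which $\eta_\lambda$ changes sign are those with $\sigma(c)=1$. The changes occur at the values $\lambda=-\xi(c)$, which are distinct because $\xi$ is generic. Let $J_+$ and $J_-$ be the ideals $J_{\eta_\lambda}$ for $\lambda\gg0$ and $\lambda\ll0$. Then $J_+=J_\omega$ for an admissible $\omega$.

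We first show that $J_+\neq J_-$. Let $c_0$ be the signed indicator vector of a cycle with $\sigma(c_0)\neq0$. The indicator vectors of $c_0^+$ and $c_0^-$ have the same image $y$ under $A$ and different values of $\sigma$. By Lemma \ref{lem:ehrhart}, there is an exponent vector $w$ with $Aw=y$ and $x^{\supp w}\notin J_+$. One of the two indicator vectors, say $w'$, has $\sigma(w-w')\neq0$. A conformal decomposition of $w-w'$ contains a circuit $d$ with $d^+\subset\supp w$ and $\sigma(d)\neq0$. Since $x^{\supp w}\notin J_+$, we have $\sigma(d)<0$. Hence $x^{\supp w}\in J_-$.

Decrease $\lambda$ until the ideal changes for the first time. This gives a circuit $c$ with $\sigma(c)>0$ and a functional $\eta$ with $\eta(c)=0$ such that
\[
J_\omega=J_\eta+(x^{c^+})\neq J_\eta+(x^{c^-}).
\]
By Lemma \ref{lem:wall}(1), the ideal $K$ of that lemma is not all of $S$. So every generator of $J_\eta$ involves a variable outside $\supp c$ and vanishes on the line $\RR c$. Consequently, $f(sc)$ is divisible by $s^{|c^+|}$ for every $f\in\rho(J_\omega)$.

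Since $G$ is bipartite, $p=\frac12|\supp c|$ is an integer, and $p<|c^+|$ because $\sigma(c)>0$. For $f\in\cP_A$, the polynomial $f(sc)$ has degree less than $p$. Thus $s^p$ does not occur in $f(sc)$ for any $f\in\cP_A+\rho(J_\omega)$, and this sum is a proper subspace of $\RR[Z]$. Lemmas \ref{lem:direct} and \ref{lem:ehrhart} give $\dim\cP_G=\dim\cP_A<I_D(1)$.
\end{proof}

\begin{recallmain}
Let $G$ be a connected bipartite graph, and let $D$ be any orientation of $G$. Then $I_{G^{\std}}(t)\preceq I_D(t)$. If equality holds, then $D$ is semi-balanced.
\end{recallmain}

\begin{proof}
The incidence matrix of $D$ is a reorientation of that of $G^{\std}$. By Theorems \ref{thm:minors} and \ref{thm:bound},
\[
I_{G^{\std}}(t)=\Hilb(\cP_G)\preceq I_D(t).
\]
If $D$ is not semi-balanced, then the two sides differ at $t=1$ by Lemma \ref{lem:strict}.
\end{proof}

\begin{remark}
Let $G$ be a cycle of length $2p$, and let $D$ have $p+j$ edges in one direction and $p-j$ in the other, where $j\geq0$. Then $\RR[Z]$ is a polynomial ring in one variable $\tau$. The space $\cM_G=\cP_G$ is spanned by $1,\tau,\dots,\tau^{p-1}$, while $\rho(J_\omega)=(\tau^{p+j})$ for admissible $\omega$. So $I_D(t)=1+t+\dots+t^{p+j-1}$. In particular, the standard orientation need not be the only minimizer.
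\end{remark}

\section{Facets of symmetric edge polytopes and plane Eulerian digraphs}\label{sec:cor}

\noindent\textit{Proof of Corollary \ref{cor:facets}.}
We use the description of facets by Higashitani, Jochemko and Micha\l{}ek \cite{HJM19}. The facets of the symmetric edge polytope of a connected graph are cut out by the functions $\pi:\Ver(G)\to\ZZ$ such that $|\pi(u)-\pi(w)|\leq1$ on every edge, and the edges with equality form a connected spanning subgraph. If $G$ is bipartite, the second condition forces the parity of $\pi$ to distinguish the color classes, so equality holds on every edge. Directing each edge towards its larger value of $\pi$ gives a semi-balanced orientation $D$, and the facet is $Q_D$. The function equal to $0$ on $U$ and $1$ on $W$ gives $Q_{G^{\std}}$. The $h^*$-polynomial of $Q_D$ is $I_D(t)$, so Theorem \ref{thm:main} applies. \qed

\medskip

For Corollary \ref{cor:euler}, we recall two results. In both, $D$ is a connected Eulerian digraph, and $A$ is a totally unimodular matrix of rank $r$ representing the oriented dual of its graphic matroid.

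\begin{theorem}[\cite{T24}; see also \cite{KT}]\label{thm:park}
We have $\park_D(t)=I_A(t)$.
\end{theorem}

\begin{theorem}[\cite{HMV}]\label{thm:HMV}
We have
\[
P_D(t)=\sum_H\Vol(Q_H)\,(t-1)^{|H|-r},
\]
where $H$ runs over the column submatrices of $A$ of rank $r$, and $|H|$ is the number of columns of $H$.
\end{theorem}

\noindent\textit{Proof of Corollary \ref{cor:euler}.}
Let $G$ be the planar dual of the underlying graph. It is connected and bipartite. The directed dual $D^*$ of $D$ is a semi-balanced orientation of $G$, because every cut of an Eulerian digraph has equally many edges in its two directions. The faces of $D_0$ are bounded by directed closed walks, so $D_0^*$ is the standard orientation of $G$ for a suitable naming of the color classes. We may take $A$ to be the incidence matrix of the directed dual. The first inequality now follows from Theorems \ref{thm:park} and \ref{thm:main}.

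The column submatrices of full rank correspond to the connected spanning subgraphs $H$ of $G$. Writing $D^*|_H$ for the orientation that $H$ inherits from $D^*$, Theorem \ref{thm:HMV} becomes
\[
P_D(1+t)=\sum_H I_{D^*|_H}(1)\;t^{|\Edg(H)|-|\Ver(G)|+1}.
\]
Each $H$ is a connected bipartite graph, and $D_0^*|_H=H^{\std}$. Applying Theorem \ref{thm:main} to every $H$ gives the second inequality. \qed

\begin{remark}
By Theorems \ref{thm:bound} and \ref{thm:park}, every connected graph with even degrees, planar or not, has a space $\cP_A$ whose Hilbert series bounds $\park_D(t)$ from below for all of its Eulerian orientations $D$. Theorem \ref{thm:minors} shows that this bound is attained for plane graphs. We do not determine when it is attained for nonplanar ones.
\end{remark}

\end{document}
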